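\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tfg}{\tilde{\mathfrak g}}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\KZ}{{\operatorname{KZ}}}
\newcommand{\GM}{{\operatorname{GM}}}
\newcommand{\pr}{{\operatorname{pr}}}
\newcommand{\teta}{\tilde\eta}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ox}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\no}[1]{\medskip{\bf #1}}

\begin{document}

\centerline{\bf DERIVED KZ EQUATIONS, ONE PAIR OF POINTS AT A TIME}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\sect{Abstract}

We give a short direct proof of the theorem of Schechtman and Varchenko which identifies the derived Knizhnik--Zamolodchikov connection with a derived Gauss--Manin connection. The identity behind the theorem is linear in the scalar products of the weights, and this reduces it to the case of at most two integration variables.

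\sect{\S 1. Introduction}

\no{1.0. Brief review.} In [SV1] Schechtman and Varchenko constructed a map from a Chevalley complex to the twisted de Rham complex of a configuration space. In [SV2], Theorem 3.8 and Corollary 3.9, they showed that it carries the KZ connection to the Gauss--Manin connection in all homological degrees, and that it identifies the two for generic values of the parameter $\ka$.

The heart of the matter is an identity
$$
(\delta+\om_\KZ)\,\CI=\om\,\CI. \eqno{(1.0.1)}
$$
Here $\CI$ is a logarithmic form in the points $z_1,\dots,z_n,t_1,\dots,t_N$ with values in Chevalley cochains, $\delta$ is the Chevalley differential, $\om_\KZ$ is the KZ form, and $\om$ is a scalar $1$-form with one exponent $c_{pq}$ for each pair of points. In [SV2] the identity is deduced for $\mathfrak{sl}_2$ from the two main results of [SV1], Theorems 6.16.2 and $7.2.5''$, and the general case is stated to be similar.

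We use neither of these results. Our proof consists of three remarks.

$(a)$ Give each variable $t_a$ its own generator $f_a$. Then $\CI$ does not depend on the exponents, while $\delta$, $\om_\KZ$, $\om$ depend on them linearly. So we may assume that {\it only one pair of points interacts}.

$(b)$ The form $\CI$ is built by inserting the points $t_a$ one by one, in any order. Inserting a point which interacts with nothing commutes with $\delta$, $\om_\KZ$ and $\om$. So we may discard all $t_a$ outside our pair.

$(c)$ At most two variables $t_a$ remain, and we check (1.0.1) by hand.

\smallskip

The assertion about generic $\ka$ is then obtained by partial fractions. Thus only definitions are taken from [SV1] and [SV2].

\medskip

{\it Earlier work.} The degree $0$ part of (1.0.1) yields the hypergeometric solutions of the KZ equations. These have also been derived from affine Lie algebras [C], from free fields [ATY], [FFR], and from identities between polydifferentials [L]. Recently Hiroe [H] has described the Gauss--Manin connection in all degrees through the holonomy Lie algebra of the fiber. He uses the comparison theorem of [ESV], [STV], and passes to the KZ connection, in top degree, by means of [SV1].

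Several of our ingredients are known. The forms and the reduction to distinct generators come from [SV1]. The insertion formula is a version of the Ward identity for currents, cf.\ [ATY], and of the shuffle rules in [RSV], \S 5 and [L], \S 1. The Appendix uses Arnold's base [Ar], integration in one variable at a time as in [Ao], and the usual argument with a quadratic Casimir operator, cf.\ [K]. What seems to be new is the reduction $(a)$--$(c)$.

\medskip

We now recall the objects involved.

\no{1.1. The double and its Verma modules.} Let $\fh$ be a finite dimensional complex vector space with a non-degenerate symmetric bilinear form. Fix $\alpha_1,\dots,\alpha_r,\mu_1,\dots,\mu_n\in\fh^*$ and $\ka\in\BC^*$. Let $\fn$ be the free Lie algebra on generators $f_i$ of weights $-\alpha_i$, and let $M_s=U\fn\cdot v_s$ be the free module on a generator of weight $\mu_s$. Put
$$
M=M_1\ox\dots\ox M_n,\qquad v=v_1\ox\dots\ox v_n .
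$$
Everything is graded by the multidegree in the $f_i$, so the $\alpha_i$ need not be independent or even distinct. For homogeneous elements $x,y$ we denote by $(x,y)$ {\it the scalar product of their weights}.

Let $\tfg=\fn\oplus(\fh\oplus\fh^*)\oplus\fn^*$ be the Drinfeld double of the Borel subalgebra $\fn\oplus\fh$ of the Kac--Moody algebra without Serre relations, see [SV2], 3.1. It is a graded Lie algebra with an invariant symmetric form of degree $0$ extending the pairing of $\fn$ with its restricted dual $\fn^*$. It acts on $M_s$, with $\fn^*v_s=0$. If $x\in\fn$ and $\xi\in\fn^*$ have opposite degrees, then $[x,\xi]=\xi(x)h_x$, where $h_x$ multiplies a homogeneous $y$ by $(x,y)$.

Let $\{x_\gamma\}$, $\{x^\gamma\}$ be dual homogeneous bases of $\fn$, $\fn^*$. The Casimir operator
$$
\Omega(m\ox m')=(m,m')\,m\ox m'+\sum_\gamma\bigl(x_\gamma m\ox x^\gamma m'+x^\gamma m\ox x_\gamma m'\bigr)
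\eqno{(1.1.1)}
$$
commutes with $\tfg$. We write $\Omega_{su}$ for its action on the factors $M_s$, $M_u$ of $M$.

\no{1.2. The Chevalley complex.} Let
$$
C=C^\bullet(\fn^*,M)=\Lambda^\bullet\fn\ox M .
$$
The operators $\Omega_{su}$ act on $C$ through $M$. The differential $\delta$ is obtained by the graded Leibniz rule from
$$
\delta m=\sum_\gamma x_\gamma\ox x^\gamma m\quad(m\in M_s),\qquad
\delta y=\frac12\sum_\gamma x_\gamma\wedge[x^\gamma,y]_\fn\quad(y\in\fn),
$$
where the subscript denotes the projection to $\fn$. It is determined by the recursion
$$
\delta f_i=0,\qquad \delta v_s=0,\qquad
\delta(f_i\cdot y)=f_i\cdot\delta y-(f_i,y)\,f_i\wedge y .
\eqno{(1.2.1)}
$$
Here $y$ lies in $\fn$ or in $M_s$, and the dot is the natural action of $\fn$. For $y\in M_s$ we read $f_i\wedge y$ as $f_i\ox y$.

Indeed, the invariance of the form gives
$$
\sum_\gamma x_\gamma\ox[x^\gamma,f_i]=\sum_\gamma[f_i,x_\gamma]\ox x^\gamma-f_i\ox h_{f_i}.
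$$
Applying the second factor to $y\in M_s$ we get (1.2.1). For $y\in\fn$ we must also project to $\fn$. The Cartan part $-y\ox h_y$ of $\sum x_\gamma\ox[x^\gamma,y]$ then contributes an extra term $(f_i,y)\,y\ox f_i$, which makes up for the factor $\frac12$.

\no{1.2.1. Substitutions.} Suppose that $\fn'$, $M'_s$ come from a second set of data. Let $\tau$ be a homomorphism $\fn\to\fn'$ together with compatible maps $M_s\to M'_s$. Assume that the elements $\tau f_i$, $\tau v_s$ are homogeneous, have the same scalar products as $f_i$, $v_s$, and satisfy (1.2.1) in their place. {\it Then $\tau:C\to C'$ commutes with $\delta$ and with all $\Omega_{su}$.}

For $\delta$ this follows by induction on the length of a monomial. For $\Omega$ it follows because the two sums in (1.1.1) are obtained from $\delta m'$ and $\delta m$ by letting the factor $\fn$ act on the other module.

\no{1.3. Derived KZ connection.} Fix a multidegree $\lambda=(k_1,\dots,k_r)$ and let $N=\sum k_i$. Denote by $U_{n,N}$ the space of pairwise distinct points $z_1,\dots,z_n,t_1,\dots,t_N$ of $\BC$, and by $\pr:U_{n,N}\to U_n=U_{n,0}$ the projection. All differential forms will be algebraic.

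We label the points by the ordered set $P=Z\sqcup[N]$, where $Z$ labels the $z$'s and precedes $[N]=\{1,\dots,N\}$. The letters $s,u$ denote elements of $Z$, and $a,b,j$ denote elements of $[N]$. We put $t_s:=z_s$ and
$$
\om_{pq}=d\ln(t_p-t_q)\quad(p\ne q\in P),\qquad
\om_\KZ=\sum_{s<u}\om_{su}\Omega_{su}.
$$

The dual of the component $C_\lambda$ is the chain complex
$$
C^*_\lambda=C_\bullet(\fn^*,M^*)_\lambda ,
$$
placed in degrees $[-N,0]$, with the transposed differential $\delta^*$. The connection $d-\ka^{-1}\om_\KZ$ on $C_\lambda$ induces on it the {\it derived KZ connection}
$$
\nabla_\KZ=d+\frac1\ka\sum_{s<u}\om_{su}\Omega^*_{su}.
$$
Its total de Rham complex is $\Omega^\bullet(U_n)\ox C_\lambda^*$, with the differential
$$
\beta\ox\phi\longmapsto\nabla_\KZ(\beta\ox\phi)+(-1)^{\deg\beta}\beta\ox\delta^*\phi.
\eqno{(1.3.1)}
$$
It is filtered by the subcomplexes $F^k=\Omega^{\ge k}(U_n)\ox C^*_\lambda$.

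\no{1.4. Derived Gauss--Manin connection.} Choose $\pi:[N]\to[r]$ with $|\pi^{-1}(i)|=k_i$, and let $\Sigma_\pi$ be the group of permutations of $[N]$ preserving $\pi$. Let $(c_{pq})$ be the Gram matrix of the weights $\mu_s$, $-\alpha_{\pi(a)}$. The {\it Coulomb $\CD$-module} $\CL$ is the structure sheaf of $U_{n,N}$ with the connection
$$
\nabla=d+\frac1\ka\,\om,\qquad \om=\sum_{p<q}c_{pq}\om_{pq}.
$$
Its de Rham complex $(\Omega^\bullet(U_{n,N}),\nabla)$ is filtered by the ideals $F^k$ generated by $\Omega^k(U_n)$. This filtered complex is the de Rham complex of the {\it derived Gauss--Manin connection}. Its term $E_1$ consists of the de Rham complexes of the usual connections $\nabla_\GM$ on $R^i\pr_*\CL$; this is the definition of $\nabla_\GM$ given in [KO].

For $S\subset P$ let $c_S$ be the sum of the $c_{pq}$ over all $p<q$ in $S$. We call $\ka$ {\it generic} if
$$
(c_S-c_{S'})/\ka\notin\BZ\setminus\{0\}\qquad\text{for all }S,S'\subset P.
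\eqno{(1.4.1)}
$$
This excludes a countable discrete subset of $\BC^*$. No condition is imposed on the weights.

\medskip

{\it Plan of the paper.} In \S 2 we prove (1.0.1) when every generator occurs once. In \S 3 we deduce the general statements, Theorem 3.3 and Corollary 3.4. The Appendix treats generic $\ka$.

\sect{\S 2. The multilinear case}

\no{2.0. Setup.} In this section $r=N$, $\lambda=(1,\dots,1)$ and $\pi$ is the identity. For $A\subset[N]$ we denote by $C(A)$, $M(A)$, $M_s(A)$ the components of degree one in each $f_a$, $a\in A$, and of degree zero in the other generators.

To keep track of signs we adjoin odd variables $\theta_1,\dots,\theta_N$ to $\Omega^\bullet(U_{n,N})$, and call the resulting supercommutative algebra $R$. We work in $R\ox C$ with the Koszul sign rule. Thus the $\theta_a$, the $1$-forms, the elements of $\Lambda^1\fn$ and the operator $\delta$ are odd.

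\no{2.1. Logarithmic forms.} We need only one fact about them:
$$
\text{if }\ g_0=g_1+\dots+g_k,\ \text{ then }\ \prod_{i=1}^k(d\ln g_i-d\ln g_0)=0 .
\eqno{(2.1.1)}
$$
It holds because the differentials of the functions $g_i/g_0$ add up to zero.

Put $\ell_{ap}=\theta_a\om_{ap}$. These elements are even, and $\om_{ap}\ell_{ap}=0=\ell_{ab}\ell_{ba}$. We also use an extra symbol $\infty$, with $\om_{a\infty}=1$ and $\ell_{a\infty}=\theta_a$. For distinct $a,b,q\in P$ we have
$$
(\ell_{aq}-\ell_{ab})\,\ell_{bq}=\ell_{ba}\ell_{aq},\qquad
-\ell_{ab}\,\ell_{b\infty}=\ell_{ba}\ell_{a\infty}.
\eqno{(2.1.2)}
$$
The first equality says that $(\ell_{aq}-\ell_{ab})(\ell_{bq}-\ell_{ba})=0$, which is (2.1.1) with $k=2$. The second is the sign rule.

For a word $w=a_1\dots a_k$ put
$$
f_w=f_{a_1}\cdots f_{a_k},\qquad \ell(w,q)=\ell_{a_1a_2}\ell_{a_2a_3}\cdots\ell_{a_kq};
$$
both are $1$ if $w$ is empty. Summing over all orderings $w$ of $A$, define
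$$
W_s(A)=\sum_w\ell(w,s)\,f_wv_s\in R\ox M_s,\qquad
L(A)=\sum_w\ell(w,\infty)\,f_w\in R\ox U\fn ,
$$
the latter for $A\ne\emptyset$.

Let $T_{ab}$ be the substitution $f_b\mapsto[f_a,f_b]$, and $T_{as}$ the substitution $v_s\mapsto f_av_s$. In both cases the other generators are unchanged.

\no{2.2. Insertion lemma.} {\it For $a\notin A$ we have}
$$
W_s(A\cup a)=\sum_{p\in A\cup s}\ell_{ap}T_{ap}W_s(A),\qquad
L(A\cup a)=\sum_{p\in A}\ell_{ap}T_{ap}L(A).
$$

{\bf Proof.} On the right hand sides the letter $a$ is inserted in all possible places into each ordering $w$ of $A$. The coefficient of $w$ gets multiplied by $\ell_{aq}-\ell_{ab}$, where $b$ is the left neighbour of $a$, and $q$ is its right neighbour, possibly $s$. If a neighbour is absent, so is its term. By (2.1.2) the result is the coefficient of the new word on the left hand side. $\square$

\no{2.3. The canonical element.} Since $L(\{a\})=\theta_af_a$, the lemma shows that $L(A)\in R\ox\fn$. We regard it as an even element of $R\ox\Lambda^\bullet\fn$ and define
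$$
\CI(A)=\sum L(B_1)\cdots L(B_i)\ox W_1(A_1)\ox\dots\ox W_n(A_n)\in R\ox C(A).
$$
The sum is over all decompositions $A=B_1\sqcup\dots\sqcup B_i\sqcup A_1\sqcup\dots\sqcup A_n$ with $i\geq 0$, the sets $B_1,\dots,B_i$ being non-empty and unordered. We put $\CI=\CI([N])$.

A new letter $a$ either forms a block $B=\{a\}$ or joins one of the old sets. Write $T_{a\infty}$ for exterior multiplication by $f_a$. Then Lemma 2.2 gives, for any $a\notin A$,
$$
\CI(A\cup a)=D_a\,\CI(A),\qquad D_a=\sum_{p\in A\cup Z\cup\infty}\ell_{ap}T_{ap}.
\eqno{(2.3.1)}
$$

\no{2.4. Theorem.} {\it The element $\CI$ is killed by $\Delta:=\delta+\om_\KZ-\om$.}

\medskip

{\bf Proof.} $(a)$ {\it Linearity.} The space $C([N])$ and the element $\CI$ do not depend on the weights. By (1.2.1) and (1.1.1), the operator $\Delta$ on $R\ox C([N])$ is a linear function of the numbers $c_{pq}$, $p<q$. The diagonal entries do not occur, since no generator is repeated. Every symmetric matrix is a Gram matrix, so we may assume that $c_{pq}=c_{qp}=1$ for one pair $p\ne q$, and that all other entries are zero.

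\smallskip

$(b)$ {\it Removing the other points.} Let $a\notin\{p,q\}$. The weight of $f_a$ is orthogonal to all the weights, so by (1.2.1) the action of $f_a$ commutes with $\delta$. Hence $\delta$ kills $f_av_s$ and $[f_a,f_b]$. Taking the commutator of $f_a$ with the recursion for $f_b$, we get the same recursion for $[f_a,f_b]$.

So the remark on substitutions 1.2.1 applies: $T_{as}$ and $T_{ab}$ commute with $\delta$ and with the Casimir operators. The same is true of $\theta_aT_{a\infty}$, because $\delta f_a=0$. Thus the even operator $D_a$ commutes with $\Delta$. By (2.3.1) it remains to prove that
$$
\Delta\,\CI(A)=0\qquad\text{for }A=\{p,q\}\cap[N].
$$

$(c)$ {\it One pair.} We write $x^{(s)}$ for the action of $x\in U\fn$ on the factor $M_s$.

\smallskip

{\it The pair $z_s,z_u$.} Here $\CI(\emptyset)=v$, $\delta v=0$ and $\om_\KZ v=\om_{su}v=\om v$.

\smallskip

{\it The pair $t_a,z_s$.} With $x=f_a$ we have
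$$
\CI(A)=\theta_a\,x\ox v+\sum_u\ell_{au}\,x^{(u)}v .
$$
The non-zero values of $\delta$ and of the Casimir operators on these vectors are
$$
\delta\,x^{(s)}v=-x\ox v,\qquad \Omega_{su}\,x^{(u)}v=x^{(u)}v=-\Omega_{su}\,x^{(s)}v\quad(u\ne s).
$$
So the coefficients of $\Delta\,\CI(A)$ are
$$
\begin{array}{ll}
x\ox v: & -\ell_{as}-\om_{as}\theta_a=0,\\[3pt]
x^{(s)}v: & -\om_{as}\ell_{as}=0,\\[3pt]
x^{(u)}v: & \om_{su}(\ell_{au}-\ell_{as})-\om_{as}\ell_{au}=(\om_{su}-\om_{as})(\ell_{au}-\ell_{as}).
\end{array}
$$
The last one vanishes by (2.1.1), since $t_a-z_s=(z_u-z_s)+(t_a-z_u)$.

\smallskip

{\it The pair $t_a,t_b$.} With $x=f_a$, $y=f_b$ we have
\begin{align*}
\CI(A)={}&\theta_b\theta_a\,x\wedge y\ox v+\ell_{ab}\theta_b\,[x,y]\ox v
+\sum_{s\ne u}\ell_{as}\ell_{bu}\,x^{(s)}y^{(u)}v\\
&+\sum_s\bigl(\theta_a\ell_{bs}\,x\ox y^{(s)}v+\theta_b\ell_{as}\,y\ox x^{(s)}v\bigr)\\
&+\sum_s\bigl(\ell_{ab}\ell_{bs}\,(xy)^{(s)}v+\ell_{ba}\ell_{as}\,(yx)^{(s)}v\bigr).
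\end{align*}
Up to the symmetry $a\leftrightarrow b$, the non-zero values of the operators are
$$
\delta([x,y]\ox v)=-x\wedge y\ox v,\qquad \delta\,(xy)^{(s)}v=-x\ox y^{(s)}v,
$$
$$
\Omega_{su}\,x^{(s)}y^{(u)}v=x^{(s)}y^{(u)}v=-\Omega_{su}\,(xy)^{(u)}v\quad(u\neq s).
$$
Up to the same symmetry, the coefficients of $\Delta\,\CI(A)$ are
$$
\begin{array}{ll}
x\wedge y\ox v: & \ell_{ab}\theta_b-\om_{ab}\theta_b\theta_a=0,\\[3pt]
x\ox y^{(s)}v: & -\ell_{ab}\ell_{bs}-\om_{ab}\theta_a\ell_{bs}=0,\\[3pt]
{[x,y]}\ox v,\ \ (xy)^{(s)}v: & \text{multiples of }\om_{ab}\ell_{ab}=0,\\[3pt]
x^{(s)}y^{(u)}v: & \om_{su}(\ell_{as}\ell_{bu}-\ell_{ab}\ell_{bu}-\ell_{ba}\ell_{as})-\om_{ab}\ell_{as}\ell_{bu}.
\end{array}
$$
The last one equals $(\om_{su}-\om_{ab})(\ell_{as}-\ell_{ab})(\ell_{bu}-\ell_{ba})$. It vanishes by (2.1.1), since $t_a-t_b=(z_s-z_u)+(t_a-z_s)+(z_u-t_b)$. $\square$

\no{2.5. The element $\CI$ as a map.} Write
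$$
\CI=\theta_N\cdots\theta_1\sum_{i=0}^N I_i,\qquad I_i\in\Omega^{N-i}(U_{n,N})\ox C^i([N]).
$$
For a linear form $\phi$ on $C^i([N])$ let $\phi(I_i)$ be the result of applying $\phi$ to the second factor, with no sign. Theorem 2.4 says that
$$
\om\,\phi(I_i)=\sum_{s<u}\om_{su}\,(\Omega_{su}^*\phi)(I_i)+(-1)^{N-i+1}(\delta^*\phi)(I_{i-1}),
$$
where $I_{-1}=0$. Define
$$
\teta(\phi)=\epsilon_i\,\ka^i\,\phi(I_i),\qquad \epsilon_0=1,\quad\epsilon_i=(-1)^{N-i+1}\epsilon_{i-1}.
$$
These forms are closed, and therefore
$$
\nabla\teta(\phi)=\frac1\ka\sum_{s<u}\om_{su}\,\teta(\Omega_{su}^*\phi)+\teta(\delta^*\phi).
\eqno{(2.5.1)}
$$

\sect{\S 3. Kac--Moody case}

\no{3.1. Polarization.} Let $r$, $\lambda$, $\pi$ be arbitrary. Denote by $\hat C$ the complex $C([N])$ of \S 2, built on generators $\hat f_a$ of weights $-\alpha_{\pi(a)}$. By 1.2.1 the substitution $\hat f_a\mapsto f_{\pi(a)}$ gives a map $\hat C\to C_\lambda$ commuting with $\delta$ and $\Omega_{su}$. The action of $\Sigma_\pi$ on $\hat C$ commutes with them for the same reason.

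By the usual polarization in characteristic $0$, this map identifies $C_\lambda$ with the coinvariants of $\Sigma_\pi$ in $\hat C$. Dually,
$$
C_\lambda^*=(\hat C^*)^{\Sigma_\pi}.
\eqno{(3.1.1)}
$$

\no{3.2. The maps $\teta$ and $\eta$.} The element $\CI$ is invariant under simultaneous permutations of the $t_a$, $\theta_a$, $\hat f_a$, whereas $\theta_N\cdots\theta_1$ is skew-invariant. So the map of 2.5 is equivariant up to the sign character. Its restriction to (3.1.1) takes values in skew-invariant forms,
$$
\teta:\ C^*_\lambda\lra\Omega^\bullet(U_{n,N})^{\Sigma_\pi,-}[N],
$$
and still satisfies (2.5.1). Here the shift $[N]$ only renumbers the degrees. We extend $\teta$ by the rule $\teta(\beta\ox\phi)=\beta\wedge\teta(\phi)$ for $\beta\in\Omega^\bullet(U_n)$. Modulo the $dz_s$ we get a map
$$
\eta:\ \CO(U_n)\ox C^*_\lambda\lra\Omega^\bullet(U_{n,N}/U_n)^{\Sigma_\pi,-}[N].
$$

\no{3.2.1. Remark.} These are the maps of [SV2], 3.7. Indeed, the multilinear Lie elements in the letters of $B$ have a base formed by the brackets $[\hat f_{a_1},[\dots,\hat f_{a_k}]]$ with $a_k=\min B$. The coefficient of such a bracket in $L(B)$ is that of the word $a_1\dots a_k$. So the form attached to a basic monomial of $\hat C$ is $\pm\prod\om_{pq}$, the product being over the pairs of neighbouring generators in its brackets and words. Under iterated residues these forms are dual to the flags obtained by merging the points of each word from right to left, and this is how $\eta$ is defined in [SV1]; cf.\ [RSV], \S 4. The lifting $\teta$ retains the $dz_s$ in $\om_{as}$.

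The normalizing signs and powers of $\ka$ are forced, up to a common factor, by compatibility with the differentials. This is because $\hat C^N$ is a line, and for general weights $\delta$ kills no basic monomial of smaller degree.

\medskip

{\it Main result}

\no{3.3. Theorem} ([SV2], Theorem 3.8). {\it For every $\ka\in\BC^*$ the map
$$
\teta:\ \Omega^\bullet(U_n)\ox C_\bullet(\fn^*,M^*)_\lambda\lra
\bigl(\Omega^\bullet(U_{n,N}),\nabla\bigr)^{\Sigma_\pi,-}[N]
$$
is a morphism of filtered complexes from the de Rham complex of the derived KZ connection to that of the derived Gauss--Manin connection.}

\medskip

{\bf Proof.} We have
$$
\nabla(\beta\wedge\teta(\phi))=d\beta\wedge\teta(\phi)+(-1)^{\deg\beta}\beta\wedge\nabla\teta(\phi).
$$
By (2.5.1) this is the image of (1.3.1). The filtrations are respected because $\teta$ is $\Omega^\bullet(U_n)$-linear. $\square$

\no{3.4. Corollary} ([SV2], Corollary 3.9). {\it For $0\le i\le N$ the map $\teta$ induces morphisms of $\CD_{U_n}$-modules
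$$
\eta_i:\ \bigl(\CO_{U_n}\ox H_i(\fn^*,M^*)_\lambda,\nabla_\KZ\bigr)\lra
\bigl((R^{N-i}\pr_*\CL)^{\Sigma_\pi,-},\nabla_\GM\bigr).
$$
They are isomorphisms if $\ka$ is generic.}

\medskip

{\bf Proof.} Our varieties are affine, so we may work with global sections. The map of $E_1$ terms is induced by $\eta$. It commutes with the differentials $d_1$, which are $\nabla_\KZ$ and $\nabla_\GM$. This gives the first assertion.

For generic $\ka$ the map $\eta$ for $\hat C$ is a quasi-isomorphism, by Proposition A.3 below. Passing to invariants, resp.\ skew-invariants, of $\Sigma_\pi$ is exact, so the second assertion follows from (3.1.1). $\square$

\sect{Appendix. Generic $\ka$}

We return to the setup 2.0. All forms are now relative to $U_n$. Let $E_j=\Omega^\bullet(U_{n,j}/U_n)$, so that $E_0=\CO(U_n)$. By partial fractions in $t_j$, the $E_{j-1}$-module $E_j$ is free with the base
$$
1,\qquad\om_{jp}\ \ (p<j),\qquad g,\qquad dg,
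\eqno{(A.0.1)}
$$
where $g$ runs through the functions $t_j^m$ and $(t_j-t_p)^{-m}$ with $m\ge1$, $p<j$.

Consider the maps $\Gamma$ which assign to each $a\in[N]$ either $\infty$ or a point $p<a$ of $P$. There are $(n+1)\cdots(n+N)$ of them. By (A.0.1) the forms $\om_\Gamma=\prod_a\om_{a\Gamma(a)}$ are linearly independent over $E_0$.

\no{A.1. Lemma.} {\it The map $\eta$ identifies $C([N])^*$ with the $\BC$-span of the forms $\om_\Gamma$.}

\medskip

{\bf Proof.} By (2.3.1),
$$
\sum_iI_i=\sum_\Gamma\pm\,\om_\Gamma\ox e_\Gamma,\qquad e_\Gamma=T_{N\Gamma(N)}\cdots T_{1\Gamma(1)}v .
$$
We must show that the $e_\Gamma$ form a base of $C([N])$.

In a monomial of $C(A\cup a)$ the generator $f_a$ is either an exterior factor, or it is applied to a monomial $y$ of $\fn$ or of some $M_s$. In the second case $f_a\cdot y=\sum T_{ap}y$, the sum being over the generators occurring in $y$, and these occur nowhere else in our monomial. Hence $C(A\cup a)=\sum_pT_{ap}C(A)$, where $p\in A\cup Z\cup\infty$. So the $e_\Gamma$ span.

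By the Poincar\'e--Birkhoff--Witt theorem, $C([N])$ has the same dimension as the multilinear part of $(U\fn)^{\ox(n+1)}$. This dimension is $(n+1)\cdots(n+N)$. $\square$

\no{A.2. Lemma.} {\it For $Y\subset Z$ let $\Omega_Y$ be the sum of the $\Omega_{su}$ over $s<u$ in $Y$. Every eigenvalue of $\Omega_Y$ on $C([N])$ is one of the numbers $c_S$.}

\medskip

{\bf Proof.} The operator acts only on the factors $M_s$, $s\in Y$. So we may take $Y=Z$ and work in the spaces $M(A)$. Put $Q=\sum x_\gamma x^\gamma$. On a single Verma module (1.2.1) gives
$$
Q(f_ay)=f_aQy-(f_a,y)f_ay,
$$
so $Q=-c_{B\cup s}$ on $M_s(B)$. Expanding $Q$ on the tensor product and comparing with (1.1.1), we get $Q=\Omega_Z-c_{A\cup Z}$ on $M(A)$.

Thus $\Omega_Z$ is the scalar $c_{A\cup Z}$ on the quotient of $M(A)$ by $\sum_af_aM(A\setminus a)$. Since $\Omega_Z$ commutes with the $f_a$, we conclude by induction on $|A|$. $\square$

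\no{A.3. Proposition.} {\it For generic $\ka$ the map $\eta:E_0\ox C([N])^*\to(E_N,\nabla)[N]$ is a quasi-isomorphism.}

\medskip

{\bf Proof.} Let $V_j$ be the $\BC$-span of the products $\prod_{a>j}\om_{a\Gamma(a)}$, and let $K_j=E_j\ox V_j\subset E_N$. Then
$$
K_0\subset K_1\subset\dots\subset K_N=E_N,
$$
and $\eta$ is an isomorphism onto $K_0$ by A.1.

Fix $j\geq 1$ and regard $t_1,\dots,t_j$ as additional points $z$, with weights $-\alpha_1,\dots,-\alpha_j$. This does not change the $c_{pq}$. By A.1 and (2.5.1) for these data, $V_j$ carries operators $\delta^*$ of degree $1$ and $\Omega^*_{pq}$ of degree $0$ such that
$$
\nabla w=\delta^*w+\frac1\ka\sum_{p<q\le j}\om_{pq}\,\Omega^*_{pq}w,\qquad w\in V_j.
$$
So $K_j$ is a subcomplex, and it suffices to show that $K_j/K_{j-1}$ is acyclic.

Let $G$ be the span of the functions $g$ in (A.0.1). Then
$$
K_j/K_{j-1}=E_{j-1}\ox(G\oplus dG)\ox V_j .
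$$
Give this complex the finite decreasing filtration by the sum of the degrees in $E_{j-1}$ and $V_j$. The associated graded differential vanishes on the summand with $dG$. On the other summand it is the map
$$
E_{j-1}\ox G\ox V_j\lra E_{j-1}\ox dG\ox V_j,\qquad
g\,w\longmapsto dg\,w+\frac1\ka\sum_{p<j}g\,\om_{jp}\,\Omega^*_{pj}w,
$$
which is $E_{j-1}$-linear up to sign. We claim that this map is bijective.

Compute modulo the $dg$ with smaller exponent $m$. For $g=(t_j-t_p)^{-m}$ we have $g\,\om_{jp}=-dg/m$ and $g\,\om_{jq}\equiv0$ for $q\ne p$. For $g=t_j^m$ we have $g\,\om_{jp}\equiv dg/m$ for all $p$. So the map is triangular with respect to $m\geq1$, with diagonal blocks
$$
1-\frac1{m\ka}\,\Omega^*_{pj}\qquad\text{and}\qquad 1+\frac1{m\ka}\sum_{p<j}\Omega^*_{pj}.
$$

By A.2 the eigenvalues of $\Omega_{pj}$ have the form $c_S=c_S-c_\emptyset$. Next,
$$
\sum_{p<j}\Omega_{pj}=\Omega_{\{p\le j\}}-\Omega_{\{p<j\}}.
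$$
These operators commute, because $\Omega_{\{p<j\}}$ is a $\tfg$-endomorphism of $\bigotimes_{p<j}M_p$. So the eigenvalues of the sum have the form $c_S-c_{S'}$. By (1.4.1) all the blocks are invertible. $\square$

\medskip

The same proof, with the $z_s$ fixed and $E_0=\BC$, shows that for generic $\ka$ the map $\eta$ is a quasi-isomorphism on every fiber of $\pr$.

\sect{References}

[Ao] K.~Aomoto, Gauss--Manin connection of integral of difference products, {\it J. Math. Soc. Japan} {\bf 39} (1987), 191--208.

[Ar] V.~I.~Arnold, The cohomology ring of the colored braid group, {\it Math. Notes} {\bf 5} (1969), 138--140.

[ATY] H.~Awata, A.~Tsuchiya, Y.~Yamada, Integral formulas for the WZNW correlation functions, {\it Nuclear Phys. B} {\bf 365} (1991), 680--696.

[C] I.~Cherednik, Integral solutions of trigonometric Knizhnik--Zamolodchikov equations and Kac--Moody algebras, {\it Publ. RIMS} {\bf 27} (1991), 727--744.

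[ESV] H.~Esnault, V.~Schechtman, E.~Viehweg, Cohomology of local systems on the complement of hyperplanes, {\it Invent. Math.} {\bf 109} (1992), 557--561.

[FFR] B.~Feigin, E.~Frenkel, N.~Reshetikhin, Gaudin model, Bethe ansatz and critical level, {\it Comm. Math. Phys.} {\bf 166} (1994), 27--62.

[H] K.~Hiroe, Multidirectional middle convolution and Gauss--Manin connections via Lie algebra cohomology, arXiv:2612.15951.

[K] V.~G.~Kac, Infinite dimensional Lie algebras, Cambridge University Press, 1990.

[KO] N.~Katz, T.~Oda, On the differentiation of de Rham cohomology classes with respect to parameters, {\it J. Math. Kyoto Univ.} {\bf 8} (1968), 199--213.

[L] E.~Looijenga, A topological interpretation of the KZ system, arXiv:1003.2033.

[RSV] R.~Rim\'anyi, L.~Stevens, A.~Varchenko, Combinatorics of rational functions and Poincar\'e--Birkhoff--Witt expansions of the canonical $U(\fn_-)$-valued differential form, arXiv:math/0407101.

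[STV] V.~Schechtman, H.~Terao, A.~Varchenko, Local systems over complements of hyperplanes and the Kac--Kazhdan conditions for singular vectors, {\it J. Pure Appl. Algebra} {\bf 100} (1995), 93--102.

[SV1] V.~Schechtman, A.~Varchenko, Arrangements of hyperplanes and Lie algebra homology, {\it Invent. Math.} {\bf 106} (1991), 139--194.

[SV2] V.~Schechtman, A.~Varchenko, Derived KZ equations, arXiv:2012.02585.

\end{document}
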